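\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbf P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

\title{A Uniform Proof that General Complete Intersections\\ Have No Linear Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Cui: over any algebraically closed field, the
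identity is the only projective transformation preserving a general complete
intersection of dimension at least \(1\), codimension at least \(2\), and multidegree
other than \((2,2)\). A single dimension count handles transformations of every order in
every characteristic. It rests on an inequality for the action of a matrix on quadratic
forms, proved by removing one variable at a time.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the projective symmetries of a general complete intersection. A
general hypersurface of degree at least \(3\) in \(\PP^n\), \(n\ge3\), has none, by a
theorem of Matsumura and Monsky \cite[Theorem~5]{MM}.

In higher codimension, Benoist \cite{Benoist} showed that these symmetries form a finite
group for every smooth complete intersection of positive dimension. Chen, Pan, and Zhang
\cite[Theorem~1.3]{CPZ} treated general members of dimension at least \(2\), other than
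intersections of two quadrics. They obtained the trivial group in characteristic \(0\) and
a \(p\)-group in characteristic \(p\). Using monodromy, Lyu and Zhang \cite{LZ} proved
triviality in characteristic \(p\ne2\) when the lowest degree is at least \(3\) and prime
to \(p\), or when three of the equations are quadrics.

The full statement was proved by Cui \cite{Cui}. That proof starts from Benoist's
separatedness theorem and then makes three separate analyses, for elements of order prime
to \(p\), of odd order \(p\), and of order \(2\) in characteristic \(2\). Our purpose is to
show that neither the separatedness theorem nor this division is needed.

Let \(k\) be an algebraically closed field, \(V=k^{n+1}\), and \(\PP^n=\PP(V)\). For a
smooth complete intersection \(X\subset\PP^n\), we denote by \(\Aut_L(X)\) its stabilizer
in \(\PGL(V)\).

\subsection{Main result}

\begin{theorem}[{\cite[Theorem~1.1]{Cui}}]\label{thm:main}
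Fix integers
\[
n>c\ge2,\qquad 2\le d_1\le\cdots\le d_c,\qquad (d_1,\dots,d_c)\ne(2,2).
\]
Over any algebraically closed field, a general smooth complete intersection
\(X\subset\PP^n\) of multidegree \((d_1,\dots,d_c)\) satisfies \(\Aut_L(X)=\{1\}\).
\end{theorem}

The multidegree \((2,2)\) has to be left out. Outside characteristic \(2\), two general
quadrics can be diagonalized together, and are then invariant under
\(x_i\mapsto\pm x_i\). References for characteristic \(2\) are given in
\cite[\S1.1]{Cui}. The hypotheses of Theorem~\ref{thm:main} remain in force from now on;
in particular \(n\ge3\).

\subsection{Method of proof}

Let \(S=\Sym(V^\vee)\), and let \(T=S_{d_1}\times\cdots\times S_{d_c}\) be the affine space
of tuples of equations \(F=(F_1,\dots,F_c)\). Let \(T^\circ\subset T\) consist of the tuples
such that \(F_1,\dots,F_i\) cut out a smooth scheme of codimension \(i\) for every
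\(i\le c\). This set is open, stable under \(\GL(V)\), and dense by Bertini's theorem. Write
\(X_F\) for the zero scheme of \(F\). For \(g\in\GL(V)\), with conjugacy class \(\Cl(g)\), put
\[
T_g:=\{F\in T^\circ\mid g(X_F)=X_F\},\qquad \delta:=\tfrac12\dim\Cl(g).
\]
Theorem~\ref{thm:main} follows quickly from the next estimate, which places no condition
on the order of \(g\).

\begin{theorem}\label{thm:codim}
For every non-scalar \(g\in\GL(V)\), the codimension of \(T_g\) in \(T\) is greater than
\(2\delta\).
\end{theorem}

We measure the action of \(g\) on a vector space by the codimension \(\gamma\) of its
largest eigenspace. This number is superadditive in short exact sequences, so it can be
estimated by restricting forms to a stable hyperplane. One such restriction gives
\(\gamma(S_2)\ge\delta\) by induction on the number of variables
(Proposition~\ref{prop:quad}). Another shows that \(\gamma\) grows by at least \(2\) with
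each further degree (Lemma~\ref{lem:growth}). These two facts, together with a count of
stable subspaces (Lemma~\ref{lem:gr}), prove Theorem~\ref{thm:codim}.

The framework is taken from earlier work. Comparing a fixed locus with a conjugacy class is
a standard method for finding generic stabilizers; see Guralnick--Lawther \cite{GL}, who
treat Grassmannians of irreducible modules. It was applied to complete intersections in
\cite{LZ,Cui}. The number \(\gamma\) is familiar from the study of classical groups
\cite{LS}. From \cite{Cui} we take the reduction to the first two degrees and the idea of
multiplying by a linear eigenform. For elements of prime order, Lemma~\ref{lem:gr}(a)
appears in \cite[Proposition~2.9, Lemma~3.2]{Cui}, and the inequality
\(\gamma(S_2)\ge\delta\) is obtained by three different computations in
\cite[Lemma~2.18, Theorem~3.9, Lemma~4.2]{Cui}. The simplification comes from the
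inductive proof of that inequality, from Lemmas~\ref{lem:gr}(b) and~\ref{lem:growth}, and
from a countability argument that replaces separatedness. Everything we use is proved
below, apart from textbook facts.

\section{Stable equation spaces}

In Sections 2--4 we fix a non-scalar \(g\in\GL(V)\), acting on \(S\) by \(f\mapsto f\circ g\).
A \emph{module} is a finite-dimensional vector space \(M\) with an invertible operator,
again denoted by \(g\). We set
\[
\gamma(M):=\min_{\lambda\in k}\rk(g-\lambda\mid M),\qquad
\omega(M):=\dim M-\gamma(M),
\]
so that \(\omega(M)\) is the largest dimension of an eigenspace. We write \(\kappa_r(M)\)
for the codimension in \(\Gr(r,M)\) of the locus of stable \(r\)-dimensional subspaces, or
\emph{stable \(r\)-planes}.

\subsection{Reduction to the first two degrees}

Recall that a smooth complete intersection of positive dimension is irreducible, and that
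its equations generate its homogeneous ideal, which is therefore prime (see, for example,
\cite[Proposition~2.3]{Benoist}). Thus, for \(F\in T^\circ\) and \(h\in\GL(V)\),
\begin{equation}\label{eq:stab}
h(X_F)=X_F\iff F_i\circ h=\sum_jA_{ij}F_j\ \text{ for all \(i\), with some }
A_{ij}\in S_{d_i-d_j}.
\end{equation}
By Chevalley's theorem, the loci defined by this condition are constructible.

Let \(a=d_1\), and let \(r\) be the number of equations of degree \(a\). If \(r<c\), let
\(b=d_{r+1}\), and let \(s\) be the number of equations of degree \(b\).

\begin{lemma}\label{lem:red}
We have \(\codim T_g\ge\kappa_r(S_a)\). If \(r<c\), then
\[
\codim T_g\ge\kappa_r(S_a)+\inf_R\kappa_s(R_b),
\]
where \(R\) runs over the rings \(S/(U)\), with \(U\subset S_a\) a stable \(r\)-plane defining
a smooth complete intersection of codimension \(r\).
\end{lemma}

\begin{proof}
If \(F\in T_g\), then \(g\) preserves the ideal of \(X_F\). Hence it preserves the
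degree-\(a\) part \(U=\langle F_1,\dots,F_r\rangle\) and acts on \(R=S/(U)\). If \(r<c\), it
also preserves the image of the ideal in \(R_b\), which is the \(s\)-plane \(U'\) spanned by
\(F_{r+1},\dots,F_{r+s}\).

The map \((F_1,\dots,F_r)\mapsto U\) to \(\Gr(r,S_a)\) is smooth. For fixed
\(F_1,\dots,F_r\), so is the map \((F_{r+1},\dots,F_c)\mapsto U'\) to \(\Gr(s,R_b)\). Thus the
first \(r\) equations lie in a set of codimension at least \(\kappa_r(S_a)\), and once they
are chosen, the others lie in a set of codimension at least \(\kappa_s(R_b)\).
\end{proof}

\subsection{A Grassmannian estimate}

\begin{lemma}\label{lem:add}
If \(N\) is a stable subspace of a module \(M\), then
\[
\gamma(M)\ge\gamma(N)+\gamma(M/N),\qquad \omega(M/N)\le\omega(M).
\]
Equivalently, the second inequality says that \(\gamma(M/N)\ge\gamma(M)-\dim N\).
\end{lemma}

\begin{proof}
The rank of a block triangular matrix is at least the sum of the ranks of its diagonal
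blocks. This gives the first inequality. The second holds because the cokernel of
\(g-\lambda\) on \(M\) surjects onto its cokernel on \(M/N\).
\end{proof}

We also use two consequences of the Jordan form. A stable subspace can be enlarged to any
stable subspace containing it by successively adding eigenlines of the quotient. A module
on which \(g\) is not scalar contains a stable \(2\)-plane on which \(g\) is not scalar.

\begin{lemma}\label{lem:gr}
Let \(M\) be a module, \(E=\dim M\), \(\gamma=\gamma(M)\), and \(1\le r\le E\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have \(\kappa_r(M)\ge r(\gamma-r+1)\). In particular, \(\kappa_r(M)\ge\gamma\) if
\(\gamma\ge r\).
\item If \(r\ge2\), then
\(\kappa_r(M)\ge\min\bigl\{r\gamma,\ \tfrac12(E-1)+(r-1)(\gamma-r)\bigr\}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(\omega=E-\gamma\). By Lemma~\ref{lem:add}, the eigenlines in any quotient of \(M\) form
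a set of dimension at most \(\omega-1\). Hence the stable \(r\)-planes containing a given
stable \(j\)-plane form a set of dimension at most \((r-j)(\omega-1)\). Taking \(j=0\) and
subtracting from \(\dim\Gr(r,M)=r(E-r)\) gives (a). For the last assertion of (a), note that
\(r(\gamma-r+1)-\gamma=(r-1)(\gamma-r)\).

For (b), the \(r\)-planes on which \(g\) is scalar lie in eigenspaces. They form a set of
dimension at most \(r(\omega-r)\), hence of codimension at least \(r\gamma\). Every other
stable \(r\)-plane contains a stable \(2\)-plane on which \(g\) is not scalar. Such a
\(2\)-plane has the form \(\langle f,gf\rangle\) with \([f]\in\PP(M)\), so these \(2\)-planes
form a set of dimension at most \(E-1\). By the first paragraph, this dimension is also at
most \(2(\omega-1)\), so it is at most the mean of the two bounds. The remaining
\(r\)-planes therefore form a set of dimension at most
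\[
\tfrac12(E-1)+(\omega-1)+(r-2)(\omega-1).
\]
Subtracting from \(r(E-r)\) gives \(\tfrac12(E-1)+(r-1)(\gamma-r)\).
\end{proof}

\section{Rank estimates}

Let \(R\) be a finitely generated graded \(k\)-domain on which \(g\) acts by a graded
automorphism, and let \(0\ne z\in R_1\) be an eigenvector. Multiplication by \(z\) identifies
\(R_d\) with a stable subspace of \(R_{d+1}\), and changes the action of \(g\) only by a
nonzero scalar. Hence Lemma~\ref{lem:add} gives
\begin{equation}\label{eq:step}
\gamma(R_{d+1})\ \ge\ \gamma(R_d)+\gamma\bigl((R/zR)_{d+1}\bigr)\ \ge\ \gamma(R_d).
\end{equation}
Both estimates of this section come from a suitable choice of \(z\).

\subsection{Quadratic forms}

For a module \(W\), let \(\delta(W)\) be half the dimension of the conjugacy class of \(g\) in
\(\GL(W)\). A matrix is conjugate to its transpose, so \(\delta(S_1)=\delta\).

\begin{proposition}\label{prop:quad}
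Every module \(W\) satisfies \(\gamma(\Sym^2W)\ge\delta(W)\). If \(g\) is not scalar on \(W\),
then \(\delta(W)\ge\dim W-1\). In particular,
\[
\gamma(S_2)\ge\delta\ge n.
\]
\end{proposition}

\begin{proof}
For \(\lambda\in k\) and \(j\ge1\), let \(m_{\lambda,j}\) be the number of Jordan blocks of
\(W\) with eigenvalue \(\lambda\) and size at least \(j\). List the nonzero ones among these
numbers as \(m_1\ge m_2\ge\cdots\). Their sum is \(m=\dim W\), and \(m_1=\omega(W)\). The
centralizer of \(g\) has dimension \(\sum m_i^2\), so
\begin{equation}\label{eq:delta}
\delta(W)=\tfrac12\Bigl(m^2-\sum_im_i^2\Bigr)=\sum_{i<l}m_im_l.
\end{equation}
If \(g\) is not scalar, then \(1\le m_1\le m-1\), and \(\delta(W)\ge m_1(m-m_1)\ge m-1\).

We prove the first assertion by induction on \(m\), the case \(m=0\) being trivial. Choose
\(\lambda\) whose eigenspace has dimension \(m_1\). Choose a \emph{shortest} Jordan block with
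eigenvalue \(\lambda\), and let \(j\) be its size. Then \(m_{\lambda,j}=m_1\). Let \(z\) be an
eigenvector in this block, and put \(W'=W/kz\). Passing to \(W'\) shortens the block by one.
This lowers \(m_{\lambda,j}\) by one and leaves the other numbers unchanged, so by
\eqref{eq:delta},
\[
\delta(W)-\delta(W')=m-m_1=\gamma(W).
\]
Now \eqref{eq:step} for \(R=\Sym W\), together with the induction hypothesis, gives
\[
\gamma(\Sym^2W)\ge\gamma(W)+\gamma(\Sym^2W')\ge\gamma(W)+\delta(W')=\delta(W).\qedhere
\]
\end{proof}

\subsection{Forms of higher degree}

\begin{lemma}\label{lem:growth}
Let \(Y\) be either \(\PP^n\) or a smooth \(g\)-stable hypersurface of degree \(e\ge2\), and
let \(R\) be its homogeneous coordinate ring. Then
\(\gamma(R_{d+1})\ge\gamma(R_d)+2\) for all \(d\ge2\).
\end{lemma}

\begin{proof}
Take a stable \(2\)-plane in \(V\) on which \(g\) is not scalar, and enlarge it to a stable
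hyperplane. This gives an eigenvector \(z\in S_1\) such that \(g\) acts nontrivially on
\(H=\{z=0\}\subset\PP^n\). The fixed points of \(g\) on \(H\) form a finite disjoint union of
proper linear subspaces.

We claim that \(g\) does not fix \(C=Y\cap H\) pointwise. This is clear if \(Y=\PP^n\).
Otherwise \(C\) is a hypersurface in \(H\simeq\PP^{n-1}\), and it is connected because
\(n\ge3\). If it were fixed pointwise, it would lie in a hyperplane \(\{w=0\}\) of \(H\). The
equation of \(Y\) would then have the form \(w^e+zG\). So \(Y\) would be singular along
\(\{z=w=G=0\}\), which is nonempty because \(n\ge3\). This proves the claim.

Since \(C\) has pure positive dimension, \(g\) moves infinitely many of its points. We can
therefore choose vectors \(v_1,v_2\) over points of \(C\) such that \(v_1,v_2,gv_1,gv_2\)
define four distinct points of \(\PP^n\). Forms of degree \(d+1\ge3\) take arbitrary values
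at four such vectors. Hence, for every \(\lambda\in k\), the map
\[
(R/zR)_{d+1}\longrightarrow k^2,\qquad
f\longmapsto\bigl(f(gv_1)-\lambda f(v_1),\ f(gv_2)-\lambda f(v_2)\bigr)
\]
is surjective. It factors through \(g-\lambda\), so \(\gamma((R/zR)_{d+1})\ge2\). Now apply
\eqref{eq:step}.
\end{proof}

\section{The codimension estimate}

This section proves Theorem~\ref{thm:codim}. By Proposition~\ref{prop:quad}, and by
Lemma~\ref{lem:growth} for \(Y=\PP^n\),
\begin{equation}\label{eq:bounds}
\delta\ge n\ge c+1,\qquad \gamma(S_a)\ge\delta,\qquad
\gamma(S_a)\ge\delta+2\quad\text{if }a\ge3.
\end{equation}
Put \(E=\dim S_a\ge\binom{n+2}{2}\). By Lemma~\ref{lem:red}, it suffices to show either that
\(\kappa_r(S_a)>2\delta\), or that \(r<c\) and \(\kappa_r(S_a)+\kappa_s(R_b)>2\delta\) for
every ring \(R\) in that lemma. The four cases below cover all multidegrees.

\subsection{Cases settled by the lowest degree}

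\noindent\emph{Case 1: \(r\ge3\).}
We apply Lemma~\ref{lem:gr}(b). The first term of the minimum is at least
\(3\delta>2\delta\). As \(\delta\ge r+1\), the second term exceeds \(2\delta\) by at least
\[
\tfrac12(E-1)+(r-3)\delta-r(r-1)\ \ge\ \tfrac12(E-1)-(r+3).
\]
This is positive, because \(E\ge\binom{r+3}{2}\ge\tfrac52(r+3)\). Hence
\(\kappa_r(S_a)>2\delta\).

\medskip
\noindent\emph{Case 2: \(r=2\) and \(a\ge3\).}
Lemma~\ref{lem:gr}(a) and \eqref{eq:bounds} give \(\kappa_2(S_a)\ge2(\delta+1)>2\delta\).

\subsection{Cases that use the second degree}

\noindent\emph{Case 3: \(r=1\).}
Here \(r<c\), and \(R\) is the coordinate ring of a smooth \(g\)-stable hypersurface of degree
\(a\). By Lemmas~\ref{lem:growth} and~\ref{lem:add},
\[
\gamma(R_b)\ge\gamma(R_a)+2\ge\gamma(S_a)+1\ge\delta+1\ge s.
\]
Lemma~\ref{lem:gr}(a) gives \(\kappa_1(S_a)+\kappa_s(R_b)\ge\delta+(\delta+1)>2\delta\).

\medskip
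\noindent\emph{Case 4: \(r=2\) and \(a=2\).}
The multidegree is not \((2,2)\), so \(r<c\). Thus \(\delta\ge n\ge s+3\ge4\) and \(E\ge15\).
By Lemma~\ref{lem:gr}(b),
\[
\kappa_2(S_2)\ge\min\{2\delta,\ \delta+5\}\ge\delta+4.
\]
The ring \(R\) is a domain, so \eqref{eq:step} and Lemma~\ref{lem:add} give
\[
\gamma(R_b)\ge\gamma(R_2)\ge\gamma(S_2)-2\ge\delta-2\ge s.
\]
By Lemma~\ref{lem:gr}(a), \(\kappa_2(S_2)+\kappa_s(R_b)\ge(\delta+4)+(\delta-2)>2\delta\).
This completes the proof of Theorem~\ref{thm:codim}.\qed

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that \(Z=\{F\in T^\circ\mid\Aut_L(X_F)\ne\{1\}\}\) is not dense in \(T\). The set
\(Z\) is the projection of the variety of triples \((F,h,(A_{ij}))\) that satisfy the
equations in \eqref{eq:stab} with \(h\) non-scalar. Hence \(Z\) is constructible, and whether
it is dense is unaffected by passing to a larger algebraically closed field. We may
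therefore assume that \(k\) is uncountable.

For a non-scalar \(g\in\GL(V)\), consider the incidence locus
\[
\mathfrak I_g:=\{(h,F)\in\Cl(g)\times T^\circ\mid h(X_F)=X_F\}
\]
and its image \(Z_g\subset T^\circ\). The fibers of \(\mathfrak I_g\) over \(\Cl(g)\) are
translates of \(T_g\). By Theorem~\ref{thm:codim},
\[
\dim Z_g\le\dim\Cl(g)+\dim T_g<\dim T.
\]

Let \(F\in Z\). The linear algebraic group \(\Aut_L(X_F)\) is either finite and nontrivial,
or contains a copy of \(\mathbf G_a\) or \(\mathbf G_m\). In each case it contains a
nontrivial element that is unipotent or of finite order. Such an element lifts to a
non-scalar \(g\in\GL(V)\) whose eigenvalues are all roots of unity. By the Jordan form,
these matrices fall into countably many conjugacy classes. So \(Z\) is covered by countably
many of the sets \(Z_g\), none of which is dense.

Over an uncountable algebraically closed field, a nonempty open subset of \(T\) is not
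contained in a countable union of proper closed subsets. Thus the constructible set \(Z\)
contains no nonempty open subset of \(T\), and so it is not dense.
\end{proof}

\end{document}
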